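\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\UHP}{\mathbb{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\I}{\mathcal{I}^{\infty}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eox}{\hfill$\blacklozenge$}

\begin{document}

\title[Stable polynomials and admissible numerators]{Stable polynomials and the full numerator criterion in any number of variables}
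\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a stable polynomial $p$ in $d$ variables, we characterize the numerators $q$ for which $q/p$ is bounded near a boundary zero of $p$. There is no restriction on $d$ or on the zero. After blowing up $d-1$ of the variables, $p$ has a Puiseux factorization of the same shape as in two variables, and the admissible numerators are described by a product ideal. A second criterion uses only resultants. We determine exactly when the admissible numerators form the integral closure of $(p,\bar p)$, as they do for $d=2$. We also obtain sharp horn regions and an $L^{\p}$ criterion in all dimensions, and we list the derivative integrability indices of every atoral stable polynomial on the bidisk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial $p\in\C[w_1,\dots,w_d]$ is \textbf{stable} on a domain in $\C^d$ if it has no zeros there. The basic domains are the product of upper half-planes $\UHP^d$ and the polydisk $\D^d$, with distinguished boundaries $\R^d$ and $\T^d$. For $d\ge2$, a rational function on such a domain can be bounded even though its denominator has a boundary zero that does not cancel. Bickel, Knese, Pascoe and Sola \cite{BKPS} raised the \textbf{numerator criterion question}, whose local form is:
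\begin{quote}
Suppose $p$ is stable on $\UHP^d$ and $p(0)=0$. Which analytic germs $q$ make $q/p$ bounded on the part of $\UHP^d$ near $0$?
\end{quote}
These germs are called \textbf{admissible}. They form an ideal $\I_p$ in the ring $\C\{w\}$ of convergent power series.

For $d=2$, the paper \cite{BKPS} built a product ideal from the Puiseux series of $p$. It showed that this ideal equals $\I_p$ at smooth points, double points, ordinary multiple points and points with repeated segments, and conjectured that it always does. Koll\'ar \cite{Kollar} proved the conjecture. Knese \cite{Knese} gave a second proof and an $L^{\p}$ version.

For $d\ge3$, the question was answered in \cite{BKPS2} at smooth points where no component of $\nabla p(0)$ vanishes. Two obstacles to going further have been pointed out. There was no local description of stable polynomials \cite{BKPS2}, and the theorem of Zariski on which Koll\'ar's proof rests is false in three variables \cite{Kollar}.

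Here we answer the question for every $d$ and every stable $p$. The zero may have any multiplicity and need not be isolated in $\R^d$.

\subsection{Local theory of stable polynomials on $\UHP^d$}

Our arguments are local, so $p$ may be any analytic germ with $p(0)=0$ and no zeros in $\UHP^d$ near $0$. Its \textbf{reflection} is $\bar p(w)=\overline{p(\bar w)}$. Following \cite{BKPS}, we call $p$ \textbf{pure stable} if $p$ and $\bar p$ have no common factor. A common factor divides every admissible numerator (Lemma \ref{lem:real}), so it suffices to treat pure stable $p$.

Put $n=d-1$ and use the coordinates $w=(x_1+z,\dots,x_n+z,z)$. Weierstrass preparation gives
\begin{equation}\label{eq:prep}
p=uP,\qquad P=A+iB,\qquad A,B\in\R\{x\}[z],
\end{equation}
where $u$ is a unit and $P$ is a Weierstrass polynomial in $z$, of degree $M$ say. We use multi-index notation, with $\N=\{0,1,2,\dots\}$.

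\begin{theorem}[\textbf{Puiseux Factorizations}]\label{thm:intropuiseux}
Let $p$ be pure stable. There is a composition of real blow-ups $\sigma:Y\to U$ over a neighborhood $U$ of $0\in\R^n$, and there are finitely many charts covering $\sigma^{-1}(0)$, such that in each chart
\begin{equation}\label{eq:puiseux}
P(\sigma(y),z)=\prod_{j=1}^M\bigl(z+a_j(y)+y^{2L_j}\psi_j(y_1^{1/N},\dots,y_n^{1/N})\bigr).
\end{equation}
Here $N\geq1$, $a_j\in\R\{y\}$, $a_j(0)=0$, $L_j\in\N^n\setminus\{0\}$, and $\psi_j$ is analytic with $\Im\psi_j(0)>0$.
\end{theorem}

A more precise statement is Theorem \ref{thm:puiseux}. For $d=2$ the map $\sigma$ is the identity, and we recover the factorization of \cite{BKPS}, in which the $2L_j$ are the \textbf{local contact orders}. For $d\ge3$ blowing up is unavoidable (Example \ref{ex:ordinary}).

The counterpart of Theorem \ref{thm:intropuiseux} for polynomials with only real roots is due to Kurdyka and Paunescu \cite{KP}. We follow them in combining resolution of the discriminant with the Abhyankar--Jung theorem. The sign argument that produces the even exponents extends the two-variable one in \cite{BKPS}.

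\subsection{Structure and regularity of bounded rational functions}

Our main result is the following.

\begin{theorem}[\textbf{Full Numerator Criterion}]\label{thm:main}
Let $p$ be pure stable and $q\in\C\{w\}$. Then $q\in\I_p$ if and only if
\begin{equation}\label{eq:product}
q(\sigma(y),z)\in\prod_{j=1}^M\bigl(z+a_j(y),\,y^{2L_j}\bigr)\,\C\{y,z\}
\end{equation}
for each of the finitely many charts in Theorem \ref{thm:intropuiseux}.
\end{theorem}

For $d=2$ this is the theorem of \cite{BKPS,Kollar}. For any analytic $p$, a resolution of $p$ in all $d$ variables turns the inequality $|q|\le C|p|$ on $\R^d$ into conditions on orders of vanishing; this is the standard theory of real integral closure \cite{Gaffney}. Stability is what allows us to leave $z$ untouched and to obtain a product. Our proof replaces Zariski's theorem by an estimate for the classical Takenaka--Malmquist expansion of a rational function of one variable.

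There is also a criterion with no blow-ups. Divide $q=gP+Q$, where $Q\in\C\{x\}[z]$ has degree less than $M$, and put $R(x)=\Res_z(A,B)$.

\begin{theorem}\label{thm:resultant}
For pure stable $p$ the following are equivalent.
\begin{itemize}
\item[a.] $q\in\I_p$.
\item[b.] $|q|\le C|p|$ at the real points near $0$ of the $M+1$ hypersurfaces $A+tB=0$, $t=0,1,\dots,M$.
\item[c.] Every coefficient of the polynomial
\[
(t,\lambda)\mapsto\Res_z(A+tB,\ \lambda B-Q)
\]
is $O(|R(x)|)$ for $x\in\R^n$ near $0$.
\end{itemize}
\end{theorem}

Corollary \ref{cor:linear} restates this as $M$ explicit conditions that are linear in $Q$. For $M=1$ it is the criterion of \cite{BKPS2}, without the hypothesis on $\nabla p(0)$. Corollary \ref{cor:global} is a global version on $\D^d$.

Koll\'ar's proof shows that, in two variables, admissibility amounts to an inequality on a full complex neighborhood of $0$. The next theorem says when this persists.

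\begin{theorem}\label{thm:closure}
Let $p$ be pure stable, and let $V$ be the germ of $\{p=\bar p=0\}$ at $0\in\C^d$. Then $\I_p$ is the integral closure of $(p,\bar p)$ if and only if every analytic germ that vanishes on $V\cap\R^d$ vanishes on $V$.
\end{theorem}

Since $\dim V=d-2$, the condition always holds for $d=2$. For $d\ge3$ it fails at every isolated real zero.

These theorems do not give a closed list of generators in the original coordinates, and two examples explain why. For $d=3$, the ideal $\I_{p_1p_2}$ can be larger than even the integral closure of $\I_{p_1}\I_{p_2}$ (Example \ref{ex:product}). Moreover, finding the germs dominated by an \emph{arbitrary} nonnegative polynomial in $d-1$ variables is a special case of the numerator question (Example \ref{ex:universal}). Theorem \ref{thm:resultant} reduces the general question to this kind of problem.

The same tools give horn regions of optimal width (Theorem \ref{thm:horn}) and extend Knese's $L^{\p}$ criterion to all dimensions (Theorem \ref{thm:Lp}). They also remove the assumption of first-order vanishing from the list of indices in \cite[Section 6]{BKPS}.

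\begin{theorem}\label{thm:bidisk}
Let $p$ be stable on $\D^2$ with finitely many zeros on $\T^2$. As $q$ ranges over the polynomials with $q/p\in H^\infty(\D^2)$, the quantity
\[
\sup\{\p:\partial_1(q/p)\in L^{\p}(\T^2)\}
\]
takes exactly the values $\infty$ and $(K+1)/k$, $k=1,\dots,K$. Here $K$ runs through all local contact orders of $p$ at its zeros on $\T^2$.
\end{theorem}

The smallest of these values was found in \cite{BPS18} for inner functions, and it was shown in \cite{Knese} to be a lower bound in general.

\subsection{Structure of the paper}
Section \ref{sec:local} develops the local theory. Section \ref{sec:ideal} proves Theorems \ref{thm:main}--\ref{thm:closure}, gives examples, and transfers the criteria to the ball and other domains. Sections \ref{sec:horn} and \ref{sec:int} treat horn regions and integrability.

\section{A local theory of stable polynomials}\label{sec:local}

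We work in a slightly wider setting. Let $\Gamma\subset\R^d\setminus\{0\}$ be a nonempty set closed under multiplication by positive numbers. Call a germ $p$ \emph{stable} if it has no zeros in $\R^d+i\Gamma$ near $0$, and define $\I_p$ by boundedness on this set near $0$. The choice $\Gamma=(0,\infty)^d$ gives $\UHP^d$.

Fix $e\in\Gamma$ and real linear coordinates $(x,z)$ in which $e=(0,1)$. Then $p(x,z)\ne0$ for small $x\in\R^n$ and small $z\in\UHP$. So \eqref{eq:prep} is available, and for small real $x$ we can write
\begin{equation}\label{eq:roots}
P(x,z)=\prod_{j=1}^M(z+\phi_j(x)),\qquad \delta_j(x):=\Im\phi_j(x)\ge0 .
\end{equation}
The germ $p$ is pure exactly when $R\not\equiv0$. If $R(x)\neq0$, then all $\delta_j(x)$ are positive.

We write $\lesssim$ and $\approx$ for inequalities up to constants. We say that a germ is \emph{of monomial type} if it is a monomial times a unit. Factors of such germs are again of monomial type. We use three standard results.

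\begin{itemize}
\item \emph{Resolution of singularities} \cite{Hironaka,BM97}. Let $0\ne F\in\R\{x\}$. There are a connected neighborhood $U$ of $0\in\R^n$ and a proper surjective real analytic map $\sigma:Y\to U$, composed of blow-ups with smooth nowhere dense centers, with the following property. Each point of $Y$ is the origin of coordinates in which $F\circ\sigma$ and the Jacobian determinant of $\sigma$ are of monomial type. For $n=1$ we take $\sigma$ to be the identity.
\item \emph{The Abhyankar--Jung theorem} \cite[Proposition 2.1]{PR}. If a monic polynomial in $\C\{y\}[z]$ has discriminant of monomial type, then its roots lie in $\C\{y_1^{1/N},\dots,y_n^{1/N}\}$ for some $N$.
\item \emph{The \L ojasiewicz inequality} \cite{BM88}. If $F,G$ are analytic near $0$ and $F$ vanishes at the real zeros of $G$, then $|F|^N\lesssim|G|$ at real points near $0$, for some $N$.
\end{itemize}

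\subsection{Reduction to the distinguished boundary}

The next lemma is proved by a familiar Noetherian argument; compare \cite{DvdD}.

\begin{lemma}\label{lem:doubling}
Let $h\in\C\{w\}$. There is a constant $C$ such that, for all small $\xi,\eta\in\R^d$,
\[
\max_{|\zeta|\le2}|h(\xi+\zeta\eta)|\le C\max_{-1\le\zeta\le1}|h(\xi+\zeta\eta)|.
\]
\end{lemma}

\begin{proof}
Expand $h(\xi+\zeta\eta)=\sum_k h_k(\xi,\eta)\zeta^k$. Choose $N$ so that $h_0,\dots,h_N$ generate the ideal of all the $h_k$. The series $\sum_{k>N}h_k\zeta^{k-N-1}$ lies in $(h_0,\dots,h_N,\zeta^r)$ for every $r$. By Krull's intersection theorem there are $g_k\in\C\{\xi,\eta,\zeta\}$ with
\[
h(\xi+\zeta\eta)=\sum_{k\le N}h_k\zeta^k+\zeta^{N+1}\sum_{k\le N}h_kg_k .
\]
For small $\rho>0$ put $S=\max_{k\le N}|h_k(\xi,\eta)|\rho^k$. On $|\zeta|\le2\rho$, the two terms have modulus at most $C_1S$ and $C_2\rho S$. The maximum modulus of the first term on $[-\rho,\rho]$ is at least $cS$, by equivalence of norms on polynomials of degree at most $N$. The constants do not depend on $\rho,\xi,\eta$. Fix $\rho$ with $C_2\rho<c/2$, and replace $\eta$ by $\eta/\rho$.
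\end{proof}

\begin{proposition}\label{prop:boundary}
Let $p$ be stable. Then $q\in\I_p$ if and only if $|q|\lesssim|p|$ on $\R^d$ near $0$.
\end{proposition}

\begin{proof}
Necessity follows by continuity. For the converse, consider the functions
\[
\zeta\mapsto p(\xi+\zeta\eta)\Big/\max_{-1\le t\le1}|p(\xi+t\eta)|
\]
for small $\xi\in\R^d$ and $\eta\in\Gamma$. They are uniformly bounded on $|\zeta|<2$ by Lemma \ref{lem:doubling}. They have maximum modulus $1$ on $[-1,1]$ and no zeros in the upper half of the disk. By the theorems of Montel and Hurwitz, their values at $\zeta=i$ are bounded away from $0$. Applying Lemma \ref{lem:doubling} to $q$, we get
\[
|q(\xi+i\eta)|\lesssim\max_{-1\le t\le1}|q(\xi+t\eta)|\lesssim\max_{-1\le t\le1}|p(\xi+t\eta)|\lesssim|p(\xi+i\eta)|.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:axis}
In particular, $\I_p$ does not depend on $\Gamma$. Suppose $p$ is stable on $\UHP^d$ and does not vanish identically on the $w_k$-axis. By Hurwitz's theorem, $p$ is also stable when $\Gamma$ is the positive $w_k$-axis. We may then take $z=w_k$ and let $x$ be the remaining variables. This is always possible when $d=2$ and $p$ is pure.
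\end{remark}

From now on, $q=gP+Q$ denotes Weierstrass division. For each $\epsilon>0$ we have $|Q/P|\lesssim1/|z|$ when $|z|\ge\epsilon$ and $x$ is small enough. Hence
\begin{equation}\label{eq:fiber}
q\in\I_p\iff|Q(x,z)|\lesssim|P(x,z)|\ \text{ for small }x\in\R^n\text{ and all }z\in\R .
\end{equation}

\begin{lemma}\label{lem:real}
Let $G$ be the monic greatest common divisor of $P$ and $\bar P$. Then $\I_p=G\,\I_{p/G}$, and $p/G$ is pure stable or a unit.
\end{lemma}

\begin{proof}
We need only show that $G$ divides each $q\in\I_p$. For small real $x$, the roots of $G(x,\cdot)$ are real by \eqref{eq:roots}. By \eqref{eq:fiber} they are roots of $Q(x,\cdot)$ of at least the same multiplicity. So the remainder of $Q$ on division by $G$ vanishes for real $x$, and therefore identically.
\end{proof}

For the rest of the paper, the germ $p$ is pure stable.

\subsection{Puiseux expansions}

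Let $S\in\R\{x\}[z]$ be the product of the distinct monic irreducible factors of $P\bar P$, and let $D\not\equiv0$ be its discriminant. Let $\sigma$ be a resolution of $(x_1^2+\dots+x_n^2)D(x)$. Each point of $\sigma^{-1}(0)$ is then the origin of coordinates $y$ in which $D\circ\sigma$ is of monomial type and
\begin{equation}\label{eq:betakappa}
|\sigma(y)|^2=y^\beta\cdot\text{unit},\qquad\det\sigma'(y)=y^\kappa\cdot\text{unit}.
\end{equation}

\begin{theorem}\label{thm:puiseux}
In these coordinates the factorization \eqref{eq:puiseux} holds. Moreover, with $m_j=y^{2L_j}$, each germ
\begin{equation}\label{eq:differences}
a_k-a_j+i(m_j+m_k),\qquad1\le j,k\le M,
\end{equation}
is of monomial type in $\C\{y\}$.
\end{theorem}

\begin{proof}
Write $s^N=(s_1^N,\dots,s_n^N)$. The Abhyankar--Jung theorem, applied to $S(\sigma(y),z)$, gives
\[
P(\sigma(s^N),z)=\prod_{j=1}^M(z+\varphi_j(s)),\qquad\varphi_j\in\C\{s\},\quad\varphi_j(0)=0.
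\]
The roots of $\bar P(\sigma(s^N),z)$ are the $-\bar\varphi_k$. Since $R\circ\sigma\not\equiv0$, the germ $\varphi_j-\bar\varphi_k$ is a nonzero difference of two roots of $S(\sigma(s^N),z)$. It therefore divides $D(\sigma(s^N))$, and so
\begin{equation}\label{eq:monotype}
\varphi_j-\bar\varphi_k\ \text{ is of monomial type in }\C\{s\}.
\end{equation}

Fix $j$ and write $\varphi_j=\sum b_\alpha s^\alpha$. Define
\[
a_j(y)=\sum_\alpha(\Re b_{N\alpha})y^\alpha,\qquad\rho(s)=\varphi_j(s)-a_j(s^N)=\sum_\alpha\rho_\alpha s^\alpha .
\]
Thus $\rho_\alpha$ is purely imaginary when $\alpha\in N\N^n$. By \eqref{eq:roots}, $\Im\rho(s)\ge0$ whenever $s$ is small and $s^N$ is real. By \eqref{eq:monotype}, $\rho-\bar\rho=s^\gamma\cdot\text{unit}$ for some $\gamma\neq0$. In particular, $\rho\ne0$.

Choose $\mu\in(0,\infty)^n$ with rationally independent entries. Let $\alpha$ be the unique exponent that minimizes $\mu\cdot\alpha$ subject to $\rho_\alpha\ne0$. Put $\omega=e^{\pi i/N}$. For $\theta\in\Z^n$, substitute $s_\nu=\omega^{\theta_\nu}t^{\mu_\nu}$ and let $t\searrow0$. This gives
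\[
\Im(\rho_\alpha\omega^{\theta\cdot\alpha})\ge0\qquad\text{for all }\theta\in\Z^n .
\]
The numbers $\omega^{\theta\cdot\alpha}$ form a finite group. Suppose this group is nontrivial. Its elements then sum to zero, so all these imaginary parts vanish. Hence $\rho_\alpha$ and every $\omega^{\alpha_\nu}$ are real. But then $\alpha\in N\N^n$, so $\rho_\alpha$ is also purely imaginary, a contradiction. The group is therefore trivial. It follows that $\alpha\in2N\N^n$ and $\rho_\alpha\in i(0,\infty)$.

The exponent $\alpha$ thus occurs in $\rho-\bar\rho$. Every exponent of $\rho-\bar\rho$ occurs in $\rho$, so minimality gives $\alpha=\gamma$. Hence every exponent $\alpha'$ of $\rho$ satisfies $\mu\cdot\gamma\le\mu\cdot\alpha'$ for a dense set of $\mu\in(0,\infty)^n$. This forces $\gamma\le\alpha'$ componentwise. Therefore $\rho=s^{2NL_j}\psi_j(s)$, where $\gamma=2NL_j$ and $\psi_j(0)\in i(0,\infty)$. This proves \eqref{eq:puiseux}.

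Finally, let $s\in(0,\infty)^n$ be small and $y=s^N$. Then $\Im(\varphi_k-\bar\varphi_j)\approx m_j+m_k$, and so
\[
|a_k-a_j+i(m_j+m_k)|\approx|\varphi_k-\bar\varphi_j|\approx s^{\gamma'}
\]
for some $\gamma'$, by \eqref{eq:monotype}. Letting one variable at a time tend to $0$, we see that $s^{\gamma'}$ divides \eqref{eq:differences} in $\C\{s\}$. The lower bound shows that the quotient is a unit. Since \eqref{eq:differences} is a series in $s^N$, it is of monomial type in $\C\{y\}$.
\end{proof}

By a \emph{chart} we mean a closed cube $K$ centered at $y=0$, chosen so small that all the series above converge near $K$, the units have no zeros there, and each $\psi_j(y^{1/N})$ stays in a compact subset of $\UHP$. We fix finitely many charts whose interiors cover the compact set $\sigma^{-1}(0)$. This proves Theorem \ref{thm:intropuiseux}.

As in \cite{BKPS}, the factors $\psi_j$ can now be discarded. Put
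\[
\ell_j=z+a_j+im_j,\qquad\bar\ell_j=z+a_j-im_j,\qquad[P]=\ell_1\cdots\ell_M .
\]
If $\psi$ lies in a compact subset of $\UHP$, then $|\zeta+m\psi|\approx|\zeta|+m$ for $\Im\zeta\ge0$ and $m\ge0$. So, with the roots suitably numbered,
\begin{equation}\label{eq:model}
|P(\sigma(y),z)|\approx|[P](y,z)|,\qquad\delta_j(\sigma(y))\approx m_j(y)\qquad(y\in K,\ \Im z\ge0).
\end{equation}

Let $K_\epsilon=\{y\in K:|y^\beta|\le\epsilon\}$. Because $\sigma$ is proper and surjective, the union of the sets $\sigma(K_\epsilon)$ over all charts is a neighborhood of $0$. It shrinks to $\{0\}$ as $\epsilon\to0$.

The next lemma shows that estimates on $K_\epsilon$ are decided at its center. We write $\ord_\nu c$ for the exponent of $y_\nu$ in the factorization of a meromorphic germ $c$ at $y=0$, with $\ord_\nu0=\infty$.

\begin{lemma}\label{lem:monomial}
Let $c$ be a function analytic near $K_\epsilon$, divided by a monomial. Let $\tau\in\N^n$ and $0<\p<\infty$.
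\begin{itemize}
\item[a.] If $c$ is bounded at real points near $0$, then $c$ is analytic near $K_\epsilon$.
\item[b.] $\int_{K_\epsilon}|c|^{\p}|y^\tau|\,dy<\infty$ if and only if $\p\ord_\nu c+\tau_\nu>-1$ for all $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $c\neq0$. Each set $K_\epsilon\cap\{y_\nu=0\}$ is star-shaped. By the identity theorem, divisibility by a power of $y_\nu$ at the origin persists along this set. So $c=h\prod_\nu y_\nu^{\ord_\nu c}$ with $h$ analytic near $K_\epsilon$. For each $\nu$, there are real points arbitrarily near $0$ at which $y_\nu=0$ while $h$ and the other coordinates are nonzero. Both claims follow.
\end{proof}

\subsection{Takenaka--Malmquist expansions}

For the moment, let $a_j\in\R$ and $m_j>0$ be numbers, and let $Q\in\C[z]$ have degree less than $M$. Let $\zeta_j=-a_j+im_j$ be the zero of $\bar\ell_j$. Starting from $Q^{(1)}=Q$, define
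\begin{equation}\label{eq:recursion}
c_j=\frac{Q^{(j)}(\zeta_j)}{m_j\prod_{k>j}\ell_k(\zeta_j)},\qquad
Q^{(j+1)}=\frac{Q^{(j)}-c_jm_j\prod_{k>j}\ell_k}{\bar\ell_j}.
\end{equation}
Each $Q^{(j)}$ is a polynomial of degree at most $M-j$, and $Q^{(M+1)}=0$. Hence
\begin{equation}\label{eq:TM}
Q=\sum_{j=1}^Mc_j\,m_j\prod_{k<j}\bar\ell_k\prod_{k>j}\ell_k .
\end{equation}
After division by $[P]$, this is the classical Takenaka--Malmquist expansion; see \cite{GMR}. We need estimates that are uniform in the location of the poles.

\begin{lemma}\label{lem:TM}
Let $f=Q/[P]$.
\begin{itemize}
\item[a.] $|f(z)|\le\sum_j|c_j|m_j/|\ell_j(z)|\le\sum_j|c_j|$ for $\Im z\ge0$.
\item[b.] $|c_j|m_j^\alpha\le2\cdot45^{j-1}\sup_{z\in\UHP}(\Im z)^\alpha|f(z)|$ for $0\le\alpha\le1$.
\item[c.] $\|f\|_{L^{\p}(\R)}\approx\sum_j|c_j|m_j^{1/\p}$ for $1<\p\le\infty$, with constants depending only on $M$ and $\p$.
\end{itemize}
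\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:TM}, since $|\bar\ell_k|\le|\ell_k|$ when $\Im z\ge0$.

For (b), put $f_j=Q^{(j)}/\prod_{k\ge j}\ell_k$ and $S_j=\sup_{\UHP}(\Im z)^\alpha|f_j|$. Then
\[
f_j=\frac{c_jm_j}{\ell_j}+\frac{\bar\ell_j}{\ell_j}f_{j+1}.
\]
Evaluating at $\zeta_j$ gives $|c_j|m_j^\alpha\le2S_j$. Also, $|\ell_j|\ge m_j+\Im z\ge m_j^{1-\alpha}(\Im z)^\alpha$. Therefore
\[
(\Im z)^\alpha\,|\bar\ell_j/\ell_j|\,|f_{j+1}|\le3S_j\quad\text{on }\UHP .
\]
Outside the disk $|z-\zeta_j|<m_j/2$ we have $|\bar\ell_j/\ell_j|\ge1/5$. On this disk, $\Im z$ varies by a factor of at most $3$. The maximum principle gives $S_{j+1}\le45S_j$, and (b) follows.

The upper bound in (c) follows from (a), because $\|m_j/\ell_j\|_{L^\p}$ is a constant multiple of $m_j^{1/\p}$. The Poisson formula gives $(\Im z)^{1/\p}|f(z)|\le\|f\|_{L^\p}$. So the lower bound follows from (b) with $\alpha=1/\p$.
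\end{proof}

Now return to a chart and apply \eqref{eq:recursion} to $Q(\sigma(y),z)$. We call the resulting functions $c_j(y)$ the \emph{coefficients of $q$} in the chart. They depend linearly on $q$. The denominators $\ell_k(\zeta_j)$ are exactly the germs \eqref{eq:differences}. Thus, for small $\epsilon$, each $c_j$ is a function analytic near $K_\epsilon$ divided by a monomial, and Lemma \ref{lem:monomial} applies to it.

\section{The ideal of admissible numerators}\label{sec:ideal}

\subsection{The product ideal}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In a given chart, let $J$ be the product ideal in \eqref{eq:product}. Suppose that $F\in\C\{y\}[z]$ has degree less than $M$ and
\begin{equation}\label{eq:dominated}
|F|\lesssim|[P]|\quad\text{for real $y$ near $0$ and all real $z$.}
\end{equation}
The coefficients $c_j$ of $F$ are bounded near $0$, by Lemma \ref{lem:TM}(c) with $\p=\infty$. By Lemma \ref{lem:monomial}(a) they are analytic. Since $\ell_k$, $\bar\ell_k$ and $m_k$ all lie in $(z+a_k,m_k)$, formula \eqref{eq:TM} shows that $F\in J$.

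Let $q\in\I_p$. By \eqref{eq:fiber} and \eqref{eq:model}, both $Q(\sigma(y),z)$ and $P(\sigma(y),z)-[P]$ satisfy \eqref{eq:dominated}. Also, $[P]\in J$. Hence $q(\sigma(y),z)\in J$.

Conversely, suppose \eqref{eq:product} holds in every chart. Each element of $J$ is $O(|[P]|)$ at real points near the origin. So $Q(\sigma(y),z)$ satisfies \eqref{eq:dominated}; the bound for $z$ away from $0$ is automatic. The coefficients of $q$ are then bounded near $y=0$. By Lemma \ref{lem:monomial}(a) they are bounded on $K_\epsilon$. Lemma \ref{lem:TM}(a), \eqref{eq:model} and continuity give $|Q|\lesssim|P|$ on $\sigma(K_\epsilon)\times\R$. The sets $\sigma(K_\epsilon)$ cover a neighborhood of $0$, so $q\in\I_p$ by \eqref{eq:fiber}.
\end{proof}

\begin{remark}
The proof shows that $q$ is admissible exactly when $\ord_\nu c_j\ge0$ for all $j,\nu$ in every chart. If $0$ is an isolated real zero of $p$, then $\I_p$ contains a power of the maximal ideal by the \L ojasiewicz inequality. The criterion is then a finite system of linear equations in the Taylor coefficients of $q$.
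\end{remark}

\subsection{Level sets and resultants}

The real hypersurfaces $A+tB=0$ are level sets of $\bar P/P$. In two variables, Knese \cite{Knese} tests numerators along them. Let $Z_t(x)$ be the list of the $M$ roots of the Weierstrass polynomial $A+tB$. Suppressing $x$ from $B$ and $Q$, we write
\begin{equation}\label{eq:res}
\Res_z(A+tB,\lambda B-Q)=\prod_{a\in Z_t(x)}(\lambda B(a)-Q(a))=\sum_{k=0}^MR_k(x,t)\lambda^{M-k}.
\end{equation}
Here $R_k=\sum_lR_{kl}(x)t^l\in\C\{x\}[t]$. Row operations on the Sylvester matrix give $R_0=\Res_z(A+tB,B)=R$.

\begin{proof}[Proof of Theorem \ref{thm:resultant}]
Let $x$ and $t$ be real, with $x$ small and $R(x)\ne0$. For $a\in Z_t(x)$ we have $B(a)\ne0$ and
\[
P(a)=(i-t)B(a),\qquad\bar P(a)=-(i+t)B(a).
\]
Thus $|P(a)|=|\bar P(a)|$. As all $\delta_j(x)$ are positive, $a$ is real.

Up to sign, $R_k/R$ is the $k$th elementary symmetric function of the numbers $Q(a)/B(a)=(i-t)Q(a)/P(a)$. For fixed $x$ these numbers are $O(1+|t|)$. Hence $R_{kl}\equiv0$ for $l>k$.

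By Proposition \ref{prop:boundary}, (a) implies (b). Condition (b) implies that
\begin{equation}\label{eq:form}
\sum_{t=0}^M\ \sum_{a\in Z_t(x)}\Bigl|\frac{Q(a)}{B(a)}\Bigr|^2\lesssim1\qquad\text{for small real $x$ with }R(x)\ne0 .
\end{equation}
In turn, \eqref{eq:form} gives $|R_k(x,t)|\lesssim|R(x)|$ for $t=0,\dots,M$. Since $\deg_tR_k\le M$, Lagrange interpolation and continuity give (c).

Assume (c). Let $(x,z)$ be a real point near $0$ with $R(x)B(x,z)\ne0$, and put $t=-A/B$. Then $z\in Z_t(x)$. So $\lambda=Q/B$ is a root of
\[
\lambda^M+\sum_{k\ge1}(R_k/R)\lambda^{M-k},\qquad\text{where }|R_k/R|\lesssim(1+|t|)^k .
\]
Hence $|\lambda|\lesssim1+|t|$, that is, $|Q|\lesssim|A|+|B|$. By continuity this holds at all real points near $0$. Proposition \ref{prop:boundary} gives (a).
\end{proof}

To make the conditions linear, put
\[
h_k(x)=R(x)^2\sum_{t=0}^M\sum_{a\in Z_t(x)}\frac{a^k}{B(a)^2},\qquad H=(h_{k+l})_{k,l=0}^{M-1}.
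\]
For each $t$, the contribution to $h_k$ is a symmetric polynomial in the roots. So $h_k\in\R\{x\}$. Let $\Delta_k$ be the leading principal minor of $H$ of size $k$, with $\Delta_0=1$. Identify $Q$ with its column of coefficients. Let $\Lambda_k(Q)\in\C\{x\}$ be the determinant obtained from $\Delta_k$ by replacing the last column with the first $k$ entries of $HQ$.

\begin{corollary}\label{cor:linear}
We have $q\in\I_p$ if and only if
\[
|\Lambda_k(Q)|^2\lesssim R^2\Delta_{k-1}\Delta_k\quad\text{on $\R^n$ near $0$},\qquad k=1,\dots,M.
\]
\end{corollary}

\begin{proof}
By the preceding proof, \eqref{eq:form} is equivalent to admissibility. Its left side is $R^{-2}Q^*HQ$. Where $R\ne0$, the lists $Z_0,\dots,Z_M$ are disjoint, so $H$ is positive definite. Jacobi's formula for completing squares gives $Q^*HQ=\sum_k|\Lambda_k(Q)|^2/(\Delta_{k-1}\Delta_k)$.
\end{proof}

On the polydisk, no local preparation is needed. Let $p,q\in\C[\zeta_1,\dots,\zeta_d]$ have degree at most $m\ge1$ in $\zeta_d$. Let $\tilde p(\zeta)=\zeta^r\overline{p(1/\bar\zeta)}$, where $r$ is the multidegree of $p$ with its last entry replaced by $m$. Recall that $p$ is \emph{atoral} if $p$ and $\tilde p$ are coprime. We take resultants in $\zeta_d$, with both formal degrees equal to $m$.

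\begin{corollary}\label{cor:global}
Let $p$ be atoral and stable on $\D^d$. Then $q/p\in H^\infty(\D^d)$ if and only if every coefficient of $(\alpha,\lambda)\mapsto\Res(\tilde p-\alpha p,\lambda p-q)$ is $O(|\Res(\tilde p,p)|)$ on $\T^{d-1}$.
\end{corollary}

\begin{proof}
The function $q/p$ is bounded on $\D^d$ if and only if it is essentially bounded on $\T^d$ \cite[Remark 1.1]{BKPS2}. Consider the dense subset of $\T^{d-1}$ where $\Res(\tilde p,p)\ne0$. Over each of its points, $\tilde p/p$ is a Blaschke product of degree $m$ in $\zeta_d$. For $\alpha\in\T$, the quotient of the two resultants is $\prod(\lambda-q/p)$, taken over the $m$ points of $\T$ where $\tilde p/p=\alpha$. These points cover $\T$ as $\alpha$ varies. Finally, monic polynomials of degree $m$ have uniformly bounded roots exactly when they have uniformly bounded coefficients.
\end{proof}

\subsection{Integral closure}

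Recall that $q$ is \emph{integral} over an ideal $J$ if $q^r+b_1q^{r-1}+\dots+b_r=0$ for some $r$ and some $b_k\in J^k$.

\begin{proof}[Proof of Theorem \ref{thm:closure}]
We have $(p,\bar p)=(A,B)$. A germ integral over this ideal is $O(|A|+|B|)$ on a complex neighborhood of $0$. It is therefore admissible and vanishes on $V$.

Suppose that $\I_p$ is the integral closure, and let $h$ vanish on $V\cap\R^d$. This set is the real zero set of $p$. By the \L ojasiewicz inequality, some power of $h$ is admissible. So $h$ vanishes on $V$.

Conversely, assume the condition on $V$. The projection of $V$ to the $x$-variables is $\{R=0\}$. Thus a germ in $\C\{x\}$ that vanishes at the real zeros of $R$ vanishes on $V\cap\R^d$, hence on $V$, and hence at all complex zeros of $R$.

We claim that if $h\in\C\{x\}$ and $|h|\lesssim|R|$ on $\R^n$, then $R$ divides $h$. Write $h/R=h_1/h_2$ in lowest terms, and suppose that $h_2$ has an irreducible factor $\rho$. Then $h_1$ vanishes at the real zeros of $\rho$. Multiply $h_1$ by the irreducible factors of $R$ other than $\rho$. The product vanishes at all real zeros of $R$, and so on the complex set $\{\rho=0\}$. By the Nullstellensatz it is divisible by $\rho$. This is a contradiction, and the claim follows.

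Now let $q\in\I_p$. By Theorem \ref{thm:resultant} and the claim, each $R_{kl}/R$ is analytic. Substitute $t=-A/B$ and $\lambda=Q/B$ in \eqref{eq:res}, and multiply by $B^M/R$. We obtain
\[
Q^M+\sum_{k=1}^M\Bigl(\sum_{l=0}^k\frac{R_{kl}}R(-A)^lB^{k-l}\Bigr)Q^{M-k}=0 .
\]
So $Q$, and with it $q$, is integral over $(A,B)$.
\end{proof}

\subsection{Examples and other domains}

Let $e_k$ be the $k$th elementary symmetric polynomial in $w_1,\dots,w_d$. Write $(w)$ and $(x)$ for the ideals generated by the indicated variables.

\begin{example}
The polynomial $p=e_{d-1}-ie_d$ is stable, since $p/e_d=\sum1/w_j-i$ has negative imaginary part on $\UHP^d$. It vanishes to order $d-1$ at $0$. The set $V$ is the union of the subspaces $w_j=w_k=0$, so the condition in Theorem \ref{thm:closure} holds. Localized along such a subspace, $(e_{d-1},e_d)$ becomes the integrally closed ideal $(w_j+w_k,w_j^2)$. A complete intersection has no embedded primes. Hence $(e_{d-1},e_d)$ is integrally closed and equals $\I_p$. \eox
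\end{example}

\begin{example}[Ordinary multiple points]\label{ex:ordinary}
Suppose that the roots in \eqref{eq:roots} satisfy
\[
|\phi_j|\lesssim|x|,\qquad|\phi_j-\phi_k|\gtrsim|x|\quad(j\ne k),\qquad\delta_j\approx|x|^{2L}
\]
for an integer $L\ge1$. Put $r=M+2L-1$. We claim that
\[
\I_p=(p)+(w)^{r}.
\]
For $M=1$ this is the positive definite case of \cite{BKPS2}. At a real point, all factors of $P$ are $\gtrsim|w|^{2L}$, and all but at most one are $\gtrsim|w|$. So $(w)^r\subset\I_p$. Conversely, if $q$ is admissible, then $|Q|\lesssim|x|^r$ at the $M$ points $z=-\Re\phi_j$. These points are $\gtrsim|x|$ apart. By Lagrange interpolation, the coefficient of $z^k$ in $Q$ is $O(|x|^{r-k})$. Thus $Q\in(w)^r$.

For a concrete case, take $d=3$ and $p=e_1^2+e_2-ie_1e_2$. The function $2e_1/e_2$ is the logarithmic derivative of the stable polynomial $e_2$ in the direction $(1,1,1)$. Hence $p/(e_1e_2)=e_1/e_2+1/e_1-i$ has negative imaginary part on $\UHP^3$, and $p$ is stable. Write $w=x+z(1,1,1)$ with $x$ in the plane $e_1=0$. Then $e_1=3z$ and $e_2=3z^2-|x|^2/2$. The small roots of $p$ are
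\[
z=\pm\frac{|x|}{\sqrt{24}}-\frac{3i}{64}|x|^2+O(|x|^3).
\]
So $\I_p=(e_1^2+e_2)+(w)^3$. No analytic function of $x$ stays within $O(|x|^2)$ of these roots. Thus $\sigma$ cannot be omitted from Theorem \ref{thm:intropuiseux}. \eox
\end{example}

The next two examples use one construction. Put $\zeta_k=e^{iw_k}$. Let $G(x)$ be a polynomial of degree at most $N$, with $G(0)=1$ and $|G|\le1$ on $[-1,1]^n$. Use the real analytic coordinates $x_k=\sin w_k$ and $z=w_d+N(w_1+\dots+w_n)$. Then
\[
p_G=1-\zeta_d(\zeta_1\cdots\zeta_n)^NG(x)=1-e^{iz}G(x)
\]
is a polynomial in $\zeta$. It is stable on $\D^d$ by the maximum principle. At real points near $0$,
\[
|p_G|\approx|z+\arg G(x)|+(1-|G(x)|).
\]
By Proposition \ref{prop:boundary}, this estimate determines the admissible numerators.

\begin{example}\label{ex:universal}
Let $b$ be any real polynomial in $n$ variables that vanishes at $0$ and is nonnegative nearby. After rescaling $x$, we have $0\le b\le1$ on $[-1,1]^n$. For $G=1-b$ we get $|p_G|\approx|z|+b(x)$. So $q$ is admissible exactly when $|q(x,0)|\lesssim b(x)$ on $\R^n$ near $0$. \eox
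\end{example}

\begin{example}\label{ex:product}
Koll\'ar \cite{Kollar} observed that, in three variables, the product of the ideals $(p_j,\bar p_j)$ of two smooth factors can be too small. In fact, using the full ideals $\I_{p_j}$ and taking the integral closure is still not enough.

Let $d=3$ and $h=x_1^2+x_2^2$. Put $G_1=1-h^2/5$ and $G_2=G_1-ih/5$, so that $|G_2|^2=1-h^2(9-h^2)/25$. The stable polynomials $p_j=p_{G_j}$ satisfy
\[
|p_1|\approx|z|+h^2,\qquad|p_2|\approx|z-h/5|+h^2 .
\]
Thus $\I_{p_1}=(z)+(x)^4$ and $\I_{p_2}=(z-h/5)+(x)^4$. One of $|z|$ and $|z-h/5|$ is at least $h/10$, so $|p_1p_2|\gtrsim h^3$. Dividing a numerator by $z(z-h/5)$ and testing the remainder at $z=0$ and $z=h/5$, we find
\[
\I_{p_1p_2}=\bigl(z(z-h/5)\bigr)+z\,(x)^4+(x)^6 .
\]
On the complex curve $(x_1,x_2,z)=(t,it,0)$, every element of $\I_{p_1}\I_{p_2}$ is $O(t^8)$. So the admissible numerator $x_1^6$ is not integral over this product. \eox
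\end{example}

\begin{remark}
Knese, Pascoe and Sola \cite{KPS} study the numerator question on the ball. They settle it for certain simple zeros and, in two variables, for a single branch with an isolated boundary zero. Our criteria apply at every point of any smooth real analytic boundary, in every dimension.

Indeed, such a domain is locally
\[
\Omega=\{(\xi,\omega)\in\C^k\times\C:\Im\omega>\rho(\Re\xi,\Im\xi,\Re\omega)\},
\]
where $\rho$ is real analytic and vanishes to second order at $0$. Put $x=(x',x'')$ and $\Phi(x,z)=(x'+ix'',\,z+i\rho(x,z))$. Near $0$, $\Phi$ restricts to a diffeomorphism of $\R^{2k}\times\C$ onto $\C^{k+1}$ that takes $\R^{2k}\times\UHP$ to $\Omega$. If $p$ has no zeros in $\Omega$, then $p\circ\Phi$ is stable when $\Gamma$ is the positive $z$-axis. Moreover, $q/p$ is bounded on $\Omega$ near $0$ exactly when $q\circ\Phi\in\I_{p\circ\Phi}$. This is decided by Lemma \ref{lem:real} together with Theorem \ref{thm:main} or Theorem \ref{thm:resultant}.
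\end{remark}

\section{Horn regions}\label{sec:horn}

In two variables, the discontinuity of a bounded rational function on $\R^2$ is confined to horns with quadratic pinching. This was proved in \cite{BKPS} by means of realization formulas. Lemma \ref{lem:TM} gives the exact widths in every dimension. With the notation of \eqref{eq:roots}, define
\[
\mathcal H_C=\{(x,z)\in\R^d:|z+\Re\phi_j(x)|\le C\delta_j(x)\text{ for some }j\}.
\]
The sum $\sum_j\delta_j$ is a coefficient of $B$. It is analytic, nonnegative and zero at $0$, so $\delta_j\lesssim|x|^2$. For $d=2$, the set $\mathcal H_C$ lies in a union of horns $|z+a_j(x)|\le C'x^{2L_j}$.

\begin{theorem}\label{thm:horn}
Let $q\in\I_p$, $f=q/p$, and $f^*(0)=\lim_{t\searrow0}f(ite)$. There is a constant $C$ with the following property. For each $\eta>0$, every real $w$ sufficiently near $0$ with $p(w)\ne0$ and $|f(w)-f^*(0)|\ge\eta$ lies in $\mathcal H_{C/\eta}$.
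\end{theorem}

\begin{proof}
By \eqref{eq:fiber}, $Q(0,z)\equiv0$. So $f^*(0)=g(0)/u(0)$. Where $R(x)\ne0$, apply Lemma \ref{lem:TM} with $a_j=\Re\phi_j(x)$ and $m_j=\delta_j(x)$. Parts (c) and (a) give
\[
|f(w)-f^*(0)|\lesssim|w|+\sum_j\frac{\delta_j(x)}{|z+\phi_j(x)|}.
\]
By continuity of roots, this holds at all real $w$ near $0$ with $p(w)\neq0$. The theorem follows.
\end{proof}

The widths $\delta_j$ cannot be reduced. Let $R(x)\ne0$. On the interval $|z+\Re\phi_j|\le\delta_j$, the argument of $\bar P/P$ has derivative at least $1/\delta_j$ and increases by at most $2\pi M$. So on at least half of this interval, $|\bar P/P-1|$ exceeds a positive constant depending only on $M$.

\section{Local and global integrability}\label{sec:int}

Write $L^{\p}_{loc}$ for the functions that are $\p$-integrable on some neighborhood of $0$ in $\R^d$. In each chart put
\[
N_{j\nu}=2L_{j\nu}+\kappa_\nu+1,
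\]
where $L_j=(L_{j1},\dots,L_{jn})$ and $\kappa$ is as in \eqref{eq:betakappa}. For $d=2$ these numbers are the $2L_j+1$, and the next theorem is a form of Knese's criterion \cite{Knese}.

\begin{theorem}\label{thm:Lp}
Let $1\le\p<\infty$. Then $q/p\in L^{\p}_{loc}$ if and only if, in every chart, the coefficients of $q$ satisfy
\[
\ord_\nu c_j>-N_{j\nu}/\p\qquad\text{for all }j,\nu .
\]
\end{theorem}

\begin{proof}
First let $\p>1$. Since $|Q/P|\lesssim1/|z|$ for $z$ away from $0$, we have $q/p\in L^{\p}_{loc}$ exactly when $\int_{|x|<\epsilon}\int_\R|Q/P|^{\p}\,dz\,dx$ is finite for some $\epsilon$. Substitute $x=\sigma(y)$, and use \eqref{eq:model} and Lemma \ref{lem:TM}(c). The condition becomes
\[
\int_{K_\epsilon}|c_j(y)|^{\p}\,|y^{2L_j+\kappa}|\,dy<\infty
\]
for all $j$ and all charts, for some $\epsilon$. Now apply Lemma \ref{lem:monomial}(b).

For $\p=1$, note that $q/p\in L^1_{loc}$ if and only if $q/p\in L^{\p}_{loc}$ for some $\p>1$. Indeed, after resolving $p\bar pq\bar q$, integrability near each point of the compact fiber over $0$ amounts to strict linear inequalities in $\p$. The inequalities in the theorem are also strict, so this case follows from the first.
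\end{proof}

\begin{theorem}\label{thm:derivative}
For $q\in\I_p$, the index $\sup\{\p:\partial_z(q/p)\in L^{\p}_{loc}\}$ is either $\infty$ or one of the finitely many numbers
\begin{equation}\label{eq:list}
N_{j\nu}/k,\qquad k=1,\dots,2L_{j\nu},
\end{equation}
arising from the charts. The smallest of these is attained by $q=\bar p$. If $d=2$, all of them are attained.
\end{theorem}

\begin{proof}
Since $q/p=(g+Q/P)/u$ is bounded, we may replace it by $Q/P$. We have $\partial_z(Q/P)=F/P^2$ with $\deg_zF<2M$. The germ $P^2$ has the same charts as $P$, with each $\ell_j$ listed twice.

By \eqref{eq:fiber} and the maximum principle, $Q/P$ is uniformly bounded for small real $x$ and $z\in\UHP$. Cauchy's estimate gives $|F/P^2|\lesssim1/\Im z$. Let $c$ be a coefficient of $F$ attached to a copy of $\ell_j$. By \eqref{eq:model} and Lemma \ref{lem:TM}(b) with $\alpha=1$, the product $cm_j$ is bounded. So $\ord_\nu c\ge-2L_{j\nu}$. By Theorem \ref{thm:Lp}, for $\p\ge1$ we have $F/P^2\in L^{\p}_{loc}$ exactly when $\p<N_{j\nu}/k$ whenever $k=-\ord_\nu c$ is positive. These bounds all exceed $1$, and the first claim follows.

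For real $x,z$ with $R(x)\neq0$, we have $|\partial_z(\bar P/P)|=\sum_j2\delta_j/|z+\phi_j|^2$. As in \cite{BPS18,BPS22}, this gives
\begin{equation}\label{eq:inner}
\int_\R|\partial_z(\bar P/P)|^{\p}\,dz\approx\sum_j\delta_j(x)^{1-\p}\qquad(\p\ge1).
\end{equation}
By \eqref{eq:model}, the right side is integrable near $0$ exactly when $2L_{j\nu}\p<N_{j\nu}$ for all $j,\nu$ in all charts. This proves the second claim.

Let $d=2$, and let $P_1$ be an irreducible factor of $P$ containing the $j$th root. The roots of $P_1$ are conjugate Puiseux series, so they all have contact order $2L_j$. For $1\le k\le2L_j$, the germ $q=p\,x^{2L_j-k}\bar P_1/P_1$ is admissible. By \eqref{eq:inner} for $P_1$, we have $\partial_z(q/p)\in L^{\p}_{loc}$ exactly when $|x|^{2L_j-k\p}$ is integrable near $0$. So the index is $(2L_j+1)/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bidisk}]
At a zero $\tau\in\T^2$, use the coordinates $\zeta_k=\tau_ke^{iw_k}$. The germ of $p$ is pure because the zero is isolated, and we may take $z=w_1$ by Remark \ref{rem:axis}. The local contact orders do not depend on these choices \cite[Section 2.3]{BKPS}. The global index is the least of the local ones. By Theorem \ref{thm:derivative} it belongs to the stated list.

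The value $\infty$ is attained by $q=p$. For any other value, Theorem \ref{thm:derivative} provides an admissible germ $q_\tau$ that attains it at some zero $\tau$. Choose a polynomial $q$ that agrees with $q_\tau$ to high order at $\tau$ and vanishes to high order at the other zeros. By the \L ojasiewicz inequality, $(q-q_\tau)/p$ and its derivatives of first order are bounded on $\T^2$ near $\tau$. The same is true of $q/p$ near the other zeros. Hence $q/p$ is bounded on $\T^2$, and so on $\D^2$, and it has the required index.
\end{proof}

\end{document}
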